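\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PE}{\mathsf{PE}}
\newcommand{\UPP}{\mathsf{UPP}}
\newcommand{\CeP}{\mathsf{C_{=}P}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\wA}{\widetilde{A}}

\begin{document}

\title{Large Weights Do Not Find Missing Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson proved in 2005 that $\PP$ has linear-size circuits relative to an
oracle. This paper strengthens that theorem in two directions.

First, we show that the running time of the machines is irrelevant. Relative
to a single oracle, every unbounded-error machine that makes $q(n)$ queries
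per path has circuits of size $O(n+\log q(n))$, however long it runs. This
bound is optimal. It gives linear-size circuits for $\UPP$ and for
$\mathsf{E}^{\CeP}$, and contains both Aaronson's result for $\PP$ and
Wilson's for $\mathsf{P}^{\mathsf{NP}}$. The proof is a polynomial lower bound
on the threshold degree of the Missing-String problem, with \textit{no
restriction on the weights}.

Second, we let the machines query the multilinear extension of the oracle.
Linear-size circuits at all input lengths are then impossible. We show that
$\PP$, and even its exponential-time version $\PE$, can still have them at
infinitely many lengths. This raises a recent algebrization barrier of Chen,
Hu, and Ren from $\mathsf{PostBPE}$ to $\PE$.
\end{abstract}

\section{Introduction}

A barrier is useful to the extent that it tells us what a proof must exploit.
The class $\PP$ is a good test case. Vinodchandran \cite{vin} showed that it
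does not have circuits of size $n^k$ for any fixed $k$. Aaronson \cite{aar}
then built an oracle relative to which it has circuits of linear size, so any
proof of Vinodchandran's theorem must be nonrelativizing. Since then, circuit
lower bounds have advanced considerably: near-maximum bounds are now known for
$\mathsf{S_2E}$ \cite{chr,li} and for $\mathsf{E}^{\mathsf{prMA}}/1$
\cite{rw}. But how much power can we give a counting class before Aaronson's
oracle breaks?

Vyas and Williams \cite{vw} isolated the problem behind such oracles. In
\textsc{Missing-String}, the input is a table of $M$ rows, each an $N$-bit
string, and the goal is to output a string that is not a row. Think of the
rows as the truth tables of small oracle circuits, and of the output as the
truth table of a language that hopes to be hard. For $\PP$, each output bit is
the sign of a low-degree polynomial. Aaronson's argument uses two facts about
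these polynomials: their weights are not too large, and their variables are
individual bits of the table. We consider what happens without each of them.

\subsection{On Weights and Unbounded Error}

An \textit{unbounded-error machine} is a probabilistic oracle machine whose
running time is bounded by some computable function of the input length. It
accepts if its acceptance probability exceeds $1/2$. As in the communication
model of Paturi and Simon \cite{ps}, we do not charge for a tiny bias. We
count only the oracle queries on each path, and write $\UPP$ for the class
where this number is polynomial. In the language of perceptrons, passing from
$\PP$ to $\UPP$ means keeping the bound on the order and dropping the bounds
on size and weight.

Weights make a real difference. Beigel \cite{beigel} showed that no small
perceptron solves ODDMAXBIT, and Aaronson's construction generalizes this lower
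bound. Yet the linear form $\sum_i(-2)^ix_i$ solves ODDMAXBIT at once. One can
also see the difficulty inside Aaronson's proof. His progress measure has a
factor for every power of two that a polynomial's value might be close to. With
unrestricted weights there can be far more such scales than rows, and the
degree of the measure becomes useless.

Nevertheless, in Section \ref{sec:upp} we show that weights do not help. Given
any $N$ real polynomials of degree $d$ in a table with $M$ rows, there is a
table at which only
\[
O\left(N^3d^5\log^2(2M+1)\right)
\]
rows can affect any of the $N$ signs (Theorem \ref{thm:stable}). From this we
get an oracle relative to which $q(n)$ queries can be simulated by circuits of
size $O(n+\log q(n))$ (Theorem \ref{thm:upp}). Aaronson's bound has the running
time in place of $q(n)$. To our knowledge no such oracle was known for $\UPP$,
or for $\mathsf{P}^{\CeP}$, the class with adaptive queries to exact counting.

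The proof starts from Aaronson's product over scales, but looks only at the top
$O(d\log M)$ scales of each polynomial. If every polynomial lies in this window
at the point where the product is largest, then Markov's inequality finishes
the job. If one of them has fallen below the window, then we fix some rows and
bring it back, at almost no cost to the others. The new ingredient is this
repair step, together with the fact that it is needed only $O(N)$ times.

Two recent results are close to Theorem \ref{thm:stable}. Kothari, Kovacs-Deak,
Wang, and Yang \cite{kkwy} showed that the sign of a \textit{single} degree-$d$
polynomial has block sensitivity at most $2d^2$ where the polynomial is largest
in absolute value. Our repair step borrows their idea of fixing a hitting set
at such a point. But applying their lemma to $N$ polynomials in turn would cost
a factor exponential in $N$. Also, the asymptotic Gotsman--Linial conjecture,
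proved in the preprint \cite{gl}, gives an insensitive row once $M>64N^2d^2$,
provided each row is a \textit{single bit}. That does not suffice here, since
what we want to write in a row is an $N$-bit string that depends on the entire
table.

\subsection{On Algebrization}

Aaronson and Wigderson \cite{aw} proposed a stronger barrier, in which the
machines can query a low-degree extension $\wA$ of the oracle $A$. They showed
that Vinodchandran's theorem algebrizes: for all $A$, $\wA$, and $k$, some
language in $\PP^{\wA}$ has no $A$-oracle circuits of size $n^k$. So the
oracle for $\PP$ cannot survive intact.

However, that lower bound holds only at infinitely many input lengths. Chen,
Hu, and Ren \cite{chhr} recently showed that for $\mathsf{PostBPE}$, which is
exponential time with \textit{classical} postselection, this limitation is
inherent. They gave an oracle $A$ such that, with access to its multilinear
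extension, the promise version of $\mathsf{PostBPE}$ has linear-size $A$-oracle
circuits infinitely often. Their proof shows that every large rectangle makes
errors on a two-party problem called \textsc{XOR-Missing-String}. It relies on
the rectangles being combined with nonnegative coefficients, whereas a counting
machine can make them cancel.

In Section \ref{sec:alg} we prove a lower bound for the same problem that
allows cancellation. It yields the same barrier for
$\PE=\mathsf{PTIME}(2^{O(n)})$, which contains $\mathsf{PostBPE}$ and
$\mathsf{QMA_E}$. Thus any almost-everywhere superlinear circuit lower bound
for $\PP$ or $\PE$ needs nonalgebrizing techniques. Relative to the same
oracle, every language in $\PE^{\wA}$ has circuits of size $2^{\varepsilon n}$
except near the terms of a tower sequence.

\subsection{Outlook}

Our first oracle leaves little room above it. It covers $\mathsf{P}^{\CeP}$,
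while the neighboring classes $\mathsf{NP}^{\CeP}$ and $\mathsf{P}^{\PP}$ lack
linear-size circuits relative to every oracle, by the theorems of Kannan
\cite{kannan} and Toda \cite{toda}.

Our second oracle falls short of the statement one would most like to have.
That statement is that $\PE^{\wA}$ can have roughly half-exponential circuits
at \textit{every} length, which would match the known lower bounds
\cite{bft,aar}. We do not prove it. Nor do we determine the best constant in
``linear size,'' although we improve on Aaronson's. Both questions reappear in
Section \ref{sec:open}.

\section{The Oracle for $\UPP$}\label{sec:upp}

Throughout the paper, logarithms are base $2$ unless marked otherwise, and the
size of a circuit is its number of wires. The only approximation theory we need
is Markov's inequality: a real polynomial $g$ of degree at most $D$ satisfies
$|g'(0)|\le 2D^2\max_{[0,1]}|g|$.

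Let $\Omega=\Sigma_1\times\cdots\times\Sigma_M$ be a product of finite nonempty
sets, whose coordinates we call \textit{rows}. A real function on $\Omega$ has
\textit{degree at most $d$} if it is a sum of functions that each depend on at
most $d$ rows. The degree of a product is at most the sum of the degrees. Given
functions $p_1,\ldots,p_N$, call a row \textit{sensitive at $X$} if, by
changing only that row of $X$, we can change the set of $j$ for which $p_j>0$.

We begin with two standard lemmas. The first is a form of the block sensitivity
argument of Nisan and Szegedy \cite{ns}; see also \cite{kkwy}.

\begin{lemma}\label{lem:markov}
Let $f$ have degree at most $D$, and suppose $f(X)=\max_\Omega|f|>0$. If
$Y_1,\ldots,Y_b$ differ from $X$ on pairwise disjoint sets of rows, then
\[
\sum_{i=1}^b\left(1-\frac{f(Y_i)}{f(X)}\right)\le 2D^2 .
\]
\end{lemma}

\begin{proof}
Starting from $X$, make each of the $b$ changes independently with probability
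$t$, and let $g(t)$ be the expected value of $f$. A function of $D$ rows
depends on at most $D$ of the coin tosses, so $g$ is a polynomial of degree at
most $D$. Moreover $|g|\le f(X)$ on $[0,1]$, and
$g'(0)=\sum_i(f(Y_i)-f(X))$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $p$ have degree at most $d$. For every $X$ there is a $Y$, differing from
$X$ in at most $d$ rows, such that $|p(Y)|\ge(2M+1)^{-d}\max_\Omega|p|$.
\end{lemma}

\begin{proof}
Let $Z$ maximize $|p|$, and let $X^S$ be $X$ with the rows in $S$ copied from
$Z$. Then $p(X^S)$ is a multilinear polynomial of degree at most $d$ in the
indicator vector of $S$, with coefficients
$c_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}p(X^S)$. Hence
\[
|p(Z)|\le\sum_{|T|\le d}|c_T|\le\sum_{k\le d}\binom Mk2^k\cdot\max_{|S|\le d}|p(X^S)|
\le(2M+1)^d\max_{|S|\le d}|p(X^S)| .
\]
\end{proof}

The next lemma is a sharpened form of the key step in \cite{aar}. For an integer
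$R\ge0$, put
\[
F(t)=\prod_{k=0}^R\left(4^{-k}+t^2\right).
\]
This polynomial is positive and increasing in $|t|$, with $F(0)=2^{-R(R+1)}$
and $F(1)\le e^{4/3}<4$.

\begin{lemma}\label{lem:window}
Let $p_1,\ldots,p_N$ have degree at most $d$, let $\theta_1,\ldots,\theta_N>0$,
and let $D=2(R+1)Nd$. Suppose $X$ maximizes $Q=\prod_jF(p_j/\theta_j)$, and
that $2^{-R}\le|p_j(X)|/\theta_j\le1$ for all $j$. Then at most $5D^2$ rows are
sensitive at $X$.
\end{lemma}

\begin{proof}
Write $t_j=p_j/\theta_j$, and consider
\[
f(Y)=\prod_{j=1}^N\prod_{k=0}^R\left(4^{-k}+t_j(X)\,t_j(Y)\right),
\]
which has degree at most $D/2$. Applying Cauchy--Schwarz to each factor gives
\[
|f(Y)|\le\sqrt{Q(X)Q(Y)}\le Q(X)=f(X).
\]
Now suppose $t_j(X)t_j(Y)\le0$ for some $j$. Choose $k\in\{0,\ldots,R\}$ so
that $\alpha=2^k|t_j(X)|$ lies in $[1,2]$, and let $\beta=2^k|t_j(Y)|$. The
ratio of the $(j,k)$ factor to its Cauchy--Schwarz bound has absolute value
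\[
\frac{|1-\alpha\beta|}{\sqrt{(1+\alpha^2)(1+\beta^2)}}
\le\frac{\max\{1,\alpha\}}{\sqrt{1+\alpha^2}}\le\frac2{\sqrt5}<0.9 .
\]
So $f(Y)\le0.9f(X)$. Each sensitive row supplies such a $Y$, differing from $X$
in that row only. If there are $b$ sensitive rows, then Lemma \ref{lem:markov}
gives $b/10\le2(D/2)^2$.
\end{proof}

We can now remove all assumptions about the size of the values.

\begin{theorem}\label{thm:stable}
Let $p_1,\ldots,p_N$ be any real functions on $\Omega$ of degree at most $d$,
where $d\ge1$. Then there is a point at which at most
$O(N^3d^5\log^2(2M+1))$ rows are sensitive. The implied constant is absolute.
\end{theorem}

\begin{proof}
By subtracting a tiny positive constant, we can assume that no $p_j$ ever
vanishes; this does not change where $p_j>0$. Set
\[
\rho=\lceil d\log(2M+1)\rceil\ge2,\qquad R=2\rho,\qquad D=2(R+1)Nd .
\]
We will need the inequality
\begin{equation}\label{eq:gain}
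F(2^{-\rho})\ge2^{\rho^2}F(2^{-R}).
\end{equation}
To check it, note that for $k=\rho+h$ with $1\le h\le\rho$, the ratio of the
$k^{th}$ factors is at least $4^{-\rho}/(2\cdot4^{-k})=2^{2h-1}$. These bounds
multiply to $2^{\rho^2}$, and all the other ratios are at least $1$.

A \textit{subcube} is a set $C\subseteq\Omega$ obtained by fixing some rows.
For a subcube $C$, define
\[
\theta_j(C)=\max_C|p_j|,\qquad
Q_C=\prod_{j=1}^NF\!\left(\frac{p_j}{\theta_j(C)}\right),\qquad
V(C)=\max_CQ_C .
\]
The quantity $V(C)$ will measure our progress. No matter how large the weights
are, it satisfies
\begin{equation}\label{eq:range}
2^{-NR(R+1)}\le V(C)\le4^N .
\end{equation}
Here is the repair step.

\medskip
\textit{Suppose $X$ maximizes $Q_C$ on $C$, and $|p_j(X)|<2^{-R}\theta_j(C)$
for some $j$. Then by fixing at most $4dD^2$ more rows, we can obtain a subcube
$C'$ with $V(C')\ge2^{\rho^2-1}V(C)$.}
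\medskip

To prove this, let
\[
G=\prod_{i\ne j}F\!\left(\frac{p_i}{\theta_i(C)}\right)
\]
be the product of the other factors. It is positive and has degree at most $D$.
Let $X'$ maximize $G$ on $C$. Call $Y\in C$ \textit{harmful} if it differs from
$X'$ in at most $d$ rows and $G(Y)\le G(X')/2$. Take a maximal family of
harmful points that differ from $X'$ on pairwise disjoint sets of rows. By
Lemma \ref{lem:markov}, applied on $C$, the family has at most $4D^2$ members.
So the union of these sets contains at most $4dD^2$ rows. Obtain $C'$ by fixing
those rows to their values in $X'$. Then $X'\in C'$, and by maximality $C'$
contains no harmful point.

Next apply Lemma \ref{lem:ball} on $C'$. It gives a $Y\in C'$, differing from
$X'$ in at most $d$ rows, such that $|p_j(Y)|\ge2^{-\rho}\theta_j(C')$. Since
$Y$ is not harmful, $G(Y)>G(X')/2\ge G(X)/2$. Also
$\theta_i(C')\le\theta_i(C)$ for every $i$, so renormalizing can only increase
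the factors of $G$. Using (\ref{eq:gain}), we conclude that
\begin{align*}
V(C')\ge Q_{C'}(Y)&\ge G(Y)\,F(2^{-\rho})\\
&\ge\tfrac12\,G(X)\cdot2^{\rho^2}F(2^{-R})\\
&\ge2^{\rho^2-1}Q_C(X)=2^{\rho^2-1}V(C),
\end{align*}
as claimed.

Now start with $C=\Omega$, and repair for as long as possible. By
(\ref{eq:range}), the number of repairs is at most
\[
\frac{N(4\rho^2+2\rho+2)}{\rho^2-1}\le8N .
\]
At the end we have a subcube $C$ with at most $32NdD^2$ fixed rows, and a
maximizer $X$ of $Q_C$ such that $2^{-R}\le|p_j(X)|/\theta_j(C)\le1$ for all
$j$. By Lemma \ref{lem:window}, applied on $C$, at most $5D^2$ of the unfixed
rows are sensitive at $X$. So at most $37NdD^2$ rows are sensitive in all, and
$D=O(Nd^2\log(2M+1))$.
\end{proof}

If an algorithm solves \textsc{Missing-String}, then every row is sensitive at
every input, since overwriting a row with the current output must change the
output. This gives the following.

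\begin{corollary}
Suppose \textsc{Missing-String} on $M$ strings of length $N$ is solved by an
algorithm whose output bits have threshold degree at most $d$. Then
$M=O(N^3d^5\log^2(2M+1))$. In particular, $d=M^{\Omega(1)}$ when $M\ge N^4$.
\end{corollary}

We turn to the oracle. A \textit{threshold family of degree $q(n)\ge1$} assigns
to each string $x$ a real polynomial $p_x$, of degree at most $q(|x|)$, in
finitely many oracle bits. Relative to $A$, it defines the language
$\{x:p_x(A)>0\}$. No uniformity is required.

\begin{theorem}\label{thm:upp}
For every countable collection of threshold families, there exists an oracle
$A$ relative to which each family of degree $q(n)$ in the collection has
circuits of size $O(n+\log q(n))$.
\end{theorem}

\begin{proof}
Let $p_{i,x}$ be the polynomials of the $i^{th}$ family. We build $A$ in stages
$\ell=1,2,\ldots$, nesting the rows inside one another as in \cite{aar}. Before
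stage $\ell$ there is a string $u_{\ell-1}$, such that the undecided oracle
bits are exactly those whose addresses begin with $u_{\ell-1}$. The string
$u_0$ is empty.

At stage $\ell$, let $m=2^\ell$. Consider all pairs $(i,x)$ with $i\le\ell$,
$|x|\le m$, and $\deg p_{i,x}\le2^m$. There are at most $2^{2m+1}$ of them. For
each $r\in\{0,1\}^{\kappa m}$, where $\kappa$ is a constant, let row $r$
consist of the addresses that begin with $u_{\ell-1}r$. Set to $0$ the
undecided bits that lie in no row. The polynomials under consideration involve
only finitely many bits, so they are functions of degree at most $2^m$ on a
product of $2^{\kappa m}$ finite sets.

If $\kappa$ is a large enough absolute constant, then Theorem \ref{thm:stable}
gives a point $X$ and a row $r$ that is not sensitive at $X$. Fix all the other
rows according to $X$, setting the bits on which nothing depends to $0$. For
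each of our pairs, the truth of ``$p_{i,x}(A)>0$'' is now settled, whatever is
later written in row $r$. Record it at the address
\[
u_{\ell-1}\,r\,0\,1^i0\,x .
\]
Let $u_\ell=u_{\ell-1}r1$, and set to $0$ all remaining undecided bits whose
addresses do not begin with $u_\ell$. This ends the stage. Every bit is
eventually decided, and $|u_\ell|=\sum_{h\le\ell}(\kappa2^h+1)=O(2^\ell)$.

Finally, suppose family $i$ has degree $q(n)$, and let $n\ge2^i$. Take the
least $\ell$ with $2^\ell\ge\max\{n,\log q(n)\}$. Then stage $\ell$ recorded
the answers for all $x\in\{0,1\}^n$. So the language is computed at length $n$
by one oracle gate with a hardwired prefix, of total fan-in
$O(2^\ell)=O(n+\log q(n))$.
\end{proof}

\begin{corollary}\label{cor:classes}
There exists an oracle relative to which every unbounded-error machine that
makes $q(n)$ queries has circuits of size $O(n+\log q(n))$, and relative to
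which $\UPP$, $\PE$, and $\mathsf{E}^{\CeP}$ all have linear-size circuits.
\end{corollary}

\begin{proof}
There are countably many machines, so it suffices to turn each into a threshold
family. The acceptance probability of an unbounded-error machine is an average
of decision trees of depth $q(n)$, and we subtract $1/2$ from it. This covers
$\UPP$, and also $\PE$, where $q(n)=2^{O(n)}$.

For $\mathsf{E}^{\CeP}$, fix an input $x$. We can assume the machine runs for
at most $T=2^{O(n)}$ steps whatever answers it receives, and asks exactly $T$
queries. Each query has the form ``is $g(A)\ne0$?'', where $g$ is an
integer-valued polynomial of degree $T^{O(1)}$. (Direct queries to $A$ also
have this form.) For $a\in\{0,1\}^T$, let $g_{a,h}$ be the polynomial in the
$h^{th}$ query when the earlier answers are $a_1,\ldots,a_{h-1}$, and put
\[
G_a=\prod_{h:\,a_h=1}g_{a,h}^2 .
\]
If $a$ is the true sequence of answers, then $G_a(A)\ge1$. If $a$ is
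lexicographically larger, then its first wrong answer contributes a zero factor,
so $G_a(A)=0$. Read $a$ as a binary integer, and let $\sigma_a=\pm1$ according
as the machine accepts or rejects on answers $a$. For a large enough
$\Lambda$, the polynomial $\sum_a\sigma_a\Lambda^aG_a$ is positive exactly when
the machine accepts. Its degree is $T^{O(1)}$.
\end{proof}

Three remarks are in order.

\begin{enumerate}
\item[(1)] Since $\mathsf{NP}\subseteq\mathsf{coC_{=}P}$ relative to every
oracle, Corollary \ref{cor:classes} contains Wilson's theorem \cite{wilson} for
$\mathsf{P}^{\mathsf{NP}}$, as well as Aaronson's for $\PP$.

\item[(2)] The bound $O(n+\log q(n))$ is optimal up to a constant factor, for
every computable $q$ with $\log q(n)\le2^{n/2}$. A function that depends on all
its inputs needs $n$ wires. Also, with $q$ queries a deterministic machine can
read every oracle string of length at most $\log q-1$. It can then compute the
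first $n$-bit function that has no oracle circuit of that size, which exists
for large $n$ by counting.

\item[(3)] When $1\le|p_j|\le2^R$ no repairs are needed, and Lemma
\ref{lem:window} with $\theta_j=2^R$ leaves at most $20(R+1)^2N^2d^2$ sensitive
rows. For $\PP$ at a specific length $n$, we can take $N=2^{n+o(n)}$ and
$d,R=2^{o(n)}$. So the hardwired advice has $2n+o(n)$ bits, and summing over
the stages gives $8n+o(n)$ bits for all lengths at once. The corresponding
bounds in \cite{aar} are $3n+o(n)$ and $12n+o(n)$.
\end{enumerate}

\section{The Algebraic Oracle for $\PP$}\label{sec:alg}

A query to the multilinear extension can depend on every row at once, so the
arguments above do not apply. Following \cite{aw,chhr}, we pass to
communication complexity. Alice holds $a=(a_1,\ldots,a_M)$ and Bob holds
$b=(b_1,\ldots,b_M)$, where $a_r,b_r\in\{0,1\}^N$. The $r^{th}$ row of the
table is now $a_r\oplus b_r$.

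For a real function $f(a,b)$, let $\|f\|$ be the least possible sum of the
absolute values of the coefficients, when $f$ is written as a linear
combination of indicator functions of rectangles. This norm is
submultiplicative, bounds $|f|$ pointwise, and satisfies $\|1\|=1$.

We first show that a function of small norm behaves like a low-degree
polynomial when we vary the distribution of the rows. This kind of reduction
goes back to Razborov \cite{razborov}, and Klauck \cite{klauck} used it for
protocols with small acceptance probabilities.

Let $U$ be the uniform distribution on $\{0,1\}^N$, and $\delta_s$ the point
mass at $s$. For a complex vector $\lambda$ indexed by $\{0,1\}^N$, define
\[
\pi_\lambda=\Bigl(1-\sum_s\lambda_s\Bigr)U+\sum_s\lambda_s\delta_s,\qquad
\Phi_f(\lambda)=\sum_{z_1,\ldots,z_M}\ \prod_{r=1}^M\pi_\lambda(z_r)\cdot
\EX_a\left[f(a,a\oplus z)\right],
\]
where $a$ is uniform. Let $\Delta$ be the simplex of nonnegative real $\lambda$
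with $\sum_s\lambda_s\le1/5$. For $\lambda\in\Delta$, the number
$\Phi_f(\lambda)$ is the expectation of $f$ when $a$ is uniform and the rows
are drawn independently from $\pi_\lambda$. Let $E_{\lambda,\nu}[f]$ be the same
expectation, except that one uniformly chosen row is drawn from the
distribution $\nu$.

\begin{lemma}\label{lem:plant}
Suppose $0\le\Phi_f\le Z$ on $\Delta$, and $\|f\|\le2^KZ$ for an integer
$K\ge1$. Then for all $\lambda\in\Delta$ and $s\in\{0,1\}^N$,
\[
\left|E_{\lambda,\delta_s}[f]-\Phi_f(\lambda)\right|\le\frac{36K^2Z}{M}.
\]
\end{lemma}

\begin{proof}
We claim that $|\Phi_f(\xi)|\le\|f\|$ for every complex vector $\xi$ with
$\|\xi\|_1\le1$. It suffices to check this when $f(a,b)=g(a)h(b)$ for Boolean
$g$ and $h$. For $\alpha\in\{0,1\}^N$, let
$\chi(\alpha)=\sum_z\pi_\xi(z)(-1)^{\alpha\cdot z}$. This equals $1$ if
$\alpha=0$ and $\sum_s\xi_s(-1)^{\alpha\cdot s}$ otherwise, so
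$|\chi(\alpha)|\le1$. Expanding $g$ and $h$ in Fourier series,
\[
\Phi_f(\xi)=\sum_{\alpha=(\alpha_1,\ldots,\alpha_M)}
\widehat g(\alpha)\,\widehat h(\alpha)\prod_{r=1}^M\chi(\alpha_r).
\]
The claim follows from Cauchy--Schwarz and Parseval's identity.

Now fix $\mu\in\Delta$, and consider the real polynomial
$\varphi(t)=\Phi_f((1-t)\lambda+t\mu)$. For complex $t$ with $|t|\le2$ we have
$\|(1-t)\lambda+t\mu\|_1\le3/5+2/5=1$, and hence $|\varphi(t)|\le\|f\|$. By
Cauchy's estimate, the coefficient of $t^k$ in $\varphi$ is at most
$2^{-k}\|f\|$ in absolute value. So deleting the terms of degree above $K$
changes $\varphi$ by at most $2^{-K}\|f\|\le Z$ on $[0,1]$. Since $\Delta$ is
convex, the truncated polynomial is bounded by $2Z$ on $[0,1]$. Markov's
inequality gives $|\varphi'(0)|\le4K^2Z$.

On the other hand, $\pi_{(1-t)\lambda+t\mu}=(1-t)\pi_\lambda+t\pi_\mu$, so the
product rule gives
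$\varphi'(0)=M(E_{\lambda,\pi_\mu}[f]-\Phi_f(\lambda))$. Therefore
\[
\left|E_{\lambda,\pi_\mu}[f]-\Phi_f(\lambda)\right|\le4K^2Z/M
\]
for every $\mu\in\Delta$. Let $\mu$ have the single nonzero entry $\mu_s=1/5$.
Then $\delta_s=5\pi_\mu-4\pi_0$. Since $E_{\lambda,\nu}[f]$ is linear in $\nu$,
the lemma follows by combining the bounds for $\mu$ and $0$.
\end{proof}

\begin{theorem}\label{thm:cc}
Let $c\ge1$ be an integer, and let $p_1,\ldots,p_N$ be functions of $(a,b)$ with
$\|p_j\|\le2^c$ and $|p_j|\ge1$ everywhere. Let $y(a,b)\in\{0,1\}^N$ have
$j^{th}$ bit $1$ exactly when $p_j(a,b)>0$. There is an absolute constant
$\kappa_0$ such that, if $M\ge\kappa_0N^2c^4\log^2(2N)$, then
$y(a,b)=a_r\oplus b_r$ for some $a$, $b$, and $r$.
\end{theorem}

\begin{proof}
We use Newman's polynomial, as in the proof by Beigel, Reingold, and Spielman
\cite{brs} that $\PP$ is closed under intersection. Let
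$S(t)=\prod_{k=0}^c(2^k+t)^2$. For $1\le t\le2^c$ we have $S(t)\ge1$ and
$S(-t)\le S(t)/9$. Indeed, $|2^k-t|\le2^k+t$ for every $k$, and
$|2^k-t|\le(2^k+t)/3$ when $2^k\le t<2^{k+1}$.

Let $w=\lceil\log_9(4N)\rceil$, and for each $s\in\{0,1\}^N$ define the
nonnegative function
\[
q_s=\prod_{j=1}^NS\bigl((2s_j-1)p_j\bigr)^w .
\]
Write $s^{(j)}$ for $s$ with its $j^{th}$ bit flipped. These functions have
three properties.
\begin{enumerate}
\item[(i)] $\|q_s\|\le2^{2(c+1)^2wN}$, since $\|2^k\pm p_j\|\le2^{c+1}$.
\item[(ii)] If $y(a,b)=s$, then $q_s(a,b)\ge1$.
\item[(iii)] If $y(a,b)\ne s$, then
$q_s(a,b)\le\frac1{4N}\sum_jq_{s^{(j)}}(a,b)$. For if $y(a,b)$ and $s$ differ
in bit $j$, then $q_s\le9^{-w}q_{s^{(j)}}$.
\end{enumerate}

Choose $s\in\{0,1\}^N$ and $\lambda\in\Delta$ \textit{jointly} so as to
maximize $\Phi_{q_s}(\lambda)$, and call the maximum $Z$. By (ii), the sum of
all $2^N$ functions is at least $1$ everywhere, so $Z\ge2^{-N}$. By (i), Lemma
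\ref{lem:plant} then applies to every one of them, with $K=2(c+1)^2wN+N$. If
$\kappa_0$ is large enough, then $M\ge72K^2$, and so
\[
E_{\lambda,\delta_s}[q_s]\ge\frac Z2,\qquad
E_{\lambda,\delta_s}[q_{s^{(j)}}]\le\frac{3Z}2\quad\text{for all }j .
\]
These expectations range over inputs in which some row equals $s$. If the
theorem were false, we would have $y(a,b)\ne s$ on all of those inputs. Then
(iii) would give $Z/2\le3Z/8$, a contradiction.
\end{proof}

In \textsc{XOR-Missing-String} \cite{chhr}, the output must avoid all the
strings $a_r\oplus b_{r'}$. Theorem \ref{thm:cc} shows that $\PP$ protocols
cannot even avoid those with $r=r'$.

We now build the oracle. The \textit{multilinear extension} $\wA$ takes a
finite field $\mathbb F$ and a point $z\in\mathbb F^m$, and returns
\[
\sum_{v\in\{0,1\}^m}A(v)\prod_{h=1}^m\bigl(z_hv_h+(1-z_h)(1-v_h)\bigr).
\]
Such a query takes at least $m+\log|\mathbb F|$ steps. Let $\tau_1=1$ and
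$\tau_{k+1}=2^{\tau_k}$.

\begin{theorem}\label{thm:alg}
There exists an oracle $A$ with the following property. Let
$L\in\mathsf{PTIME}^{\wA}(T(n))$. Then for all sufficiently large $k$, and all
$n\le\tau_k$ with $T(n)\le2^{\tau_k}$, the language $L$ has $A$-oracle circuits
of size $O(\tau_k)$ at length $n$.
\end{theorem}

\begin{proof}
Enumerate the probabilistic oracle machines. At stage $k$, write
$\tau=\tau_k$, and consider the pairs $(i,x)$ with $i\le k$ and $|x|\le\tau$.
Their number $N$ is at most $2^{2\tau+1}$. Encode each pair as a string
$\langle i,x\rangle$ of length $2\tau+2$, consisting of $i$ in binary followed
by $x10^{\tau-|x|}$.

The $k^{th}$ table consists of the oracle bits at the addresses
$\beta\,r\,\langle i,x\rangle$, where $\beta\in\{0,1\}$ and
$r\in\{0,1\}^{\kappa\tau}$ for a constant $\kappa$. The bits with $\beta=0$ form
Alice's strings $a_r$, and those with $\beta=1$ form Bob's strings $b_r$. Every
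oracle bit that lies in no table is $0$. Assume the earlier tables have been
fixed.

Run machine $i$ on input $x$ for $2^\tau$ steps, with a string of exactly
$2^\tau$ coin tosses, and reject if it has not halted. It cannot reach any later
table, since the addresses there are longer than $\tau_{k+1}=2^\tau$. Any query
that involves the $k^{th}$ table is a sum of a field element known to Alice and
a field element known to Bob. So for each string of coin tosses, the players
can simulate the machine by exchanging $O(2^\tau)$ bits. Such a protocol
partitions the inputs into $2^{O(2^\tau)}$ rectangles, on each of which the
outcome is constant. Let
\[
p_{i,x}=2\,(\#\text{accepting coin strings}-\#\text{rejecting coin strings})-1 .
\]
This is an odd integer, is positive exactly when a majority of the coin strings
accept, and has $\|p_{i,x}\|\le2^c$ with $c=O(2^\tau)$.

If $\kappa$ is a large enough absolute constant, then Theorem \ref{thm:cc}
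applies with $M=2^{\kappa\tau}$. Fill in the table with the $a$ and $b$ that it
provides, and let $r$ be the row that equals the output. Then for every pair,
the majority answer of machine $i$ on $x$ is
\[
A(0\,r\,\langle i,x\rangle)\oplus A(1\,r\,\langle i,x\rangle).
\]
Later stages do not change these answers. With $r$ and $i$ hardwired, this is
a circuit of size $O(\tau)$. If machine $i$ decides $L$, then it computes $L$
at length $n$ whenever $k\ge i$, $n\le\tau$, and $T(n)\le2^\tau$.
\end{proof}

\begin{corollary}\label{cor:alg}
For the oracle $A$ of Theorem \ref{thm:alg}:
\begin{enumerate}
\item[(i)] Every language in $\PE^{\wA}$, and hence in $\PP^{\wA}$, has
linear-size $A$-oracle circuits at infinitely many lengths.
\item[(ii)] For every $L\in\PE^{\wA}$ and $\varepsilon>0$ there is a constant
$B$, such that $L$ has $A$-oracle circuits of size $2^{\varepsilon n}$ at all
sufficiently large lengths outside $\bigcup_k[\tau_k/B,\,B\tau_k]$.
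\end{enumerate}
\end{corollary}

\begin{proof}
Let the running time be at most $2^{\gamma n}$, where $\gamma\ge1$. For (i),
take $n=\lfloor\tau_k/\gamma\rfloor$. For (ii), let
$B=\max\{\gamma,2/\varepsilon\}$. If $B\tau_k<n<\tau_{k+1}/B$, then stage $k+1$
gives circuits of size $O(\tau_{k+1})=O(2^{\tau_k})=O(2^{\varepsilon n/2})$.
\end{proof}

We add two remarks.

\begin{enumerate}
\item[(1)] In part (i), ``infinitely many'' cannot be replaced by ``all,'' even
for $\PP$, by the theorem of Aaronson and Wigderson \cite{aw} quoted in the
introduction.

\item[(2)] Part (i) contains the $\mathsf{PostBPE}$ barrier of \cite{chhr},
including its version for promise problems. A $\PE$ machine can compare the
probabilities with which a postselected machine accepts and rejects, and so it
defines a language that agrees with the promise problem.
\end{enumerate}

\section{Open Problems}\label{sec:open}

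Aaronson \cite{aar} asked whether $\mathsf{PEXP}$ requires circuits of
exponential size. Corollary \ref{cor:alg} shows that an algebrizing proof of an
exponential bound for $\PE$ can guarantee hardness at only $O(\log^*n)$ of the
first $\log n$ dyadic scales. This does not exclude such a proof, since
iterative win-win arguments like that of \cite{rw} promise only infinitely many
hard lengths. Can the exceptional intervals be removed, perhaps with circuits
of just over half-exponential size? The trouble is that a machine in one of
these intervals can see the next table, which records the behavior of machines
that can read the current table in full. As far as we know, the question is
open even for $\mathsf{MA_E}$ \cite{chhr}.

Two other questions seem natural.

\begin{itemize}
\item Can our two theorems be combined? That would require a version of Theorem
\ref{thm:cc} for matrices of low rank with arbitrary real entries, or in other
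words a sign-rank lower bound for \textsc{XOR-Missing-String}. We know of no
analogue of the repair step for rectangles.

\item How many rows can $N$ low-degree threshold functions avoid?
Diagonalization handles $N$ rows. Up to factors polynomial in $d$, $R$, and
$\log N$, our upper bounds are $N^2$ for values in the range $[1,2^R]$, and
$N^3$ for arbitrary weights. A bound linear in $N$ would reduce the advice at a
specific length to $n+o(n)$ bits.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{aar} S.~Aaronson. Oracles are subtle but not malicious. In
\textit{Proc. IEEE Conference on Computational Complexity}, 2006.
arXiv:cs/0504048.

\bibitem{aw} S.~Aaronson and A.~Wigderson. Algebrization: a new barrier in
complexity theory. \textit{ACM Trans. Comput. Theory}, 1(1):2:1--2:54, 2009.

\bibitem{beigel} R.~Beigel. Perceptrons, PP, and the polynomial hierarchy.
\textit{Computational Complexity}, 4:339--349, 1994.

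\bibitem{brs} R.~Beigel, N.~Reingold, and D.~Spielman. PP is closed under
intersection. \textit{J. Comput. Sys. Sci.}, 50(2):191--202, 1995.

\bibitem{bft} H.~Buhrman, L.~Fortnow, and T.~Thierauf. Nonrelativizing
separations. In \textit{Proc. IEEE Conference on Computational Complexity},
pages 8--12, 1998.

\bibitem{chr} L.~Chen, S.~Hirahara, and H.~Ren. Symmetric exponential time
requires near-maximum circuit size. In \textit{Proc. ACM STOC}, 2024.

\bibitem{chhr} L.~Chen, Y.~Hu, and H.~Ren. New algebrization barriers to circuit
lower bounds via communication complexity of Missing-String. In
\textit{Proc. ITCS}, 2026. arXiv:2511.14038.

\bibitem{kannan} R.~Kannan. Circuit-size lower bounds and non-reducibility to
sparse sets. \textit{Information and Control}, 55:40--56, 1982.

\bibitem{klauck} H.~Klauck. On Arthur Merlin games in communication complexity.
In \textit{Proc. IEEE Conference on Computational Complexity}, 2011.

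\bibitem{kkwy} R.~Kothari, M.~Kovacs-Deak, D.~Wang, and R.~Z. Yang. Rational
degree is polynomially related to degree. arXiv:2601.08727, 2026.

\bibitem{li} Z.~Li. Symmetric exponential time requires near-maximum circuit
size: simplified, truly uniform. In \textit{Proc. ACM STOC}, 2024.

\bibitem{ns} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real
polynomials. \textit{Computational Complexity}, 4(4):301--313, 1994.

\bibitem{gl} OpenAI. Average sensitivity of polynomial threshold functions.
Preprint, github.com/openai/math, September 2026.

\bibitem{ps} R.~Paturi and J.~Simon. Probabilistic communication complexity.
\textit{J. Comput. Sys. Sci.}, 33(1):106--123, 1986.

\bibitem{razborov} A.~A. Razborov. Quantum communication complexity of symmetric
predicates. \textit{Izvestiya: Mathematics}, 67(1):145--159, 2003.

\bibitem{rw} H.~Ren and R.~Williams. Near-maximum circuit lower bounds for
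exponential time with Merlin-Arthur queries. arXiv:2607.09963, 2026.

\bibitem{toda} S.~Toda. PP is as hard as the polynomial-time hierarchy.
\textit{SIAM J. Comput.}, 20(5):865--877, 1991.

\bibitem{vin} N.~V. Vinodchandran. A note on the circuit complexity of PP.
\textit{Theoretical Comput. Sci.}, 347:415--418, 2005.

\bibitem{vw} N.~Vyas and R.~Williams. On oracles and algorithmic methods for
proving lower bounds. In \textit{Proc. ITCS}, 2023.

\bibitem{wilson} C.~B. Wilson. Relativized circuit complexity.
\textit{J. Comput. Sys. Sci.}, 31(2):169--181, 1985.

\end{thebibliography}

\end{document}
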